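\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[The energy law for the binormal flow]{A short proof of the energy law\\
for critical solutions of the binormal flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The binormal flow, a model for vortex filaments, has solutions that start from
a polygonal line. Banica and Vega attached to them an energy, read from the
high frequencies of the derivative of the tangent vector, and proved that it is
constant for positive times and jumps at time zero. We give a short proof of
their theorem. The energy does not see square integrable errors, and up to such
an error the relevant Fourier transform is explicit. No asymptotics of the
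frame at infinity and no analysis of resonant frequencies are needed. The
method also extends the formula for positive times to coefficients that are
only square summable.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this note is the energy of singular solutions of the binormal
flow
\begin{equation}\label{BF}
\chi_t=\chi_x\wedge\chi_{xx},
\end{equation}
where $\chi(t,\cdot)$ is a curve in $\mathbb R^3$ and $x$ is its arclength.
Since Da Rios \cite{DaR} this equation has served as a model for thin vortex
tubes in an ideal fluid; see \cite{JeSe} for a conditional justification.

\medskip
By the method of Hasimoto \cite{Ha}, solutions of \eqref{BF} can be produced
from solutions of the cubic Schr\"odinger equation
\begin{equation}\label{NLS}
iu_t+u_{xx}+\tfrac12(|u|^2-a(t))u=0,\qquad a(t)\in\mathbb R.
\end{equation}
The tangent vector $T=\chi_x$ is then part of an orthonormal frame
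$(T,e_1,e_2)$, and with $N=e_1+ie_2$ one has
\begin{equation}\label{frame}
T_x=\Re(u\overline N),\qquad N_x=-uT,\qquad |T|^2=1,\qquad |N|^2=2.
\end{equation}
For example, $u=\alpha t^{-1/2}e^{ix^2/4t}$, which is invariant under the
scaling $\lambda u(\lambda^2t,\lambda x)$, gives a self-similar curve.
Guti\'errez, Rivas and Vega \cite{GRV} showed that at $t=0$ this curve has a
single corner, whose interior angle $\theta$ satisfies
$\sin\frac\theta2=e^{-\pi|\alpha|^2/2}$.

\medskip
Curves with many corners were treated by Banica and Vega in \cite{BVpol}. We
recall their solutions, in the normalization of \cite{BV}. Let $\chi_0$ be an
arclength parametrized polygonal line with interior angle $\theta_j$ at
$x=j\in\mathbb Z$, and define $|\alpha_j|$ by
\begin{equation}\label{angle}
\sin\frac{\theta_j}2=e^{-\pi|\alpha_j|^2/2}.
\end{equation}
Assume that $\{\alpha_j\}\in l^{2,3}$, where $l^{2,s}$ is the space of
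sequences with $\sum_j(1+|j|)^{2s}|\alpha_j|^2<\infty$. The evolution of
$\chi_0$ is a solution $\chi$ of \eqref{BF} on $t>0$ that tends uniformly to
$\chi(0):=\chi_0$ as $t\to0$. Its frame satisfies \eqref{frame}, where $u$ is a
solution of \eqref{NLS} of the form
\begin{equation}\label{ansatz}
u(t,x)=\sum_{j\in\mathbb Z}A_j(t)\,\frac{e^{i\frac{(x-j)^2}{4t}}}{\sqrt t},
\end{equation}
with $\{A_j(t)\}\in l^{2,3}$ and with conserved mass\footnote{The function $V$
defined by $u=t^{-1/2}e^{ix^2/4t}V(t,x/t)$ is $4\pi$-periodic in its second
variable $y$, and it solves
$iV_t+t^{-2}V_{yy}+\frac12(t^{-1}|V|^2-a(t))V=0$. The potential is real, so
$\int_0^{4\pi}|V|^2dy=4\pi\sum_j|A_j(t)|^2$ is constant. Its value comes from
the initial condition $\{|A_j(t)|\}\to\{|\alpha_j|\}$ in $l^2$.}
\begin{equation}\label{mass}
\sum_j|A_j(t)|^2=\sum_j|\alpha_j|^2=:M.
\end{equation}
By the Cauchy--Schwarz inequality,
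\begin{equation}\label{sum}
\sum_j(1+|j|)\,|A_j(t)|<\infty .
\end{equation}
This is the setting of the theorem below. Nothing else from \cite{BVpol} will
be used.

\medskip
Since $|T_x|=|u|$ is periodic in $x$, the usual energy $\int|T_x|^2dx$ of these
solutions is infinite. A substitute was found in \cite{BV}, following the study
of one corner in \cite{BVnote}. The Fourier transform is
$\hat f(\xi)=\int e^{2\pi ix\xi}f(x)\,dx$, extended to tempered distributions,
and $k$ always denotes a real number.

\begin{theorem}[Banica--Vega \cite{BV}]\label{th}
Let $\chi$ be the evolution of a polygonal line described above, and let
$T=\chi_x$. The limit
$$\Xi(T(t)):=\lim_{k\to\infty}\int_k^{k+1}|\widehat{T_x}(t,\xi)|^2\,d\xi$$
exists for every $t\geq0$. For $t>0$ it does not depend on time:
\begin{equation}\label{cons}
\Xi(T(t))=4\pi\sum_j|\alpha_j|^2 .
\end{equation}
For $t=0$ and every $k$,
\begin{equation}\label{zero}
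\int_k^{k+1}|\widehat{T_x}(0,\xi)|^2\,d\xi=4\sum_j(1-e^{-\pi|\alpha_j|^2}).
\end{equation}
Hence, unless $\chi_0$ is a straight line,
\begin{equation}\label{jump}
\Xi(T(0))<\Xi(T(t))\qquad\text{for all }t>0 .
\end{equation}
\end{theorem}

The difficulty lies in \eqref{cons}. The only earlier proof known to us is the
one in \cite{BV}; the result is also reviewed in \cite{BVgrowth,BVsurvey}. That
proof first obtains, by repeated integrations by parts, limits at
$x=\pm\infty$ for $T$ and for a logarithmically modulated $N$, with rates. The
contribution of these limits to $\widehat{T_x}$ is evaluated by stationary
phase. The rest is bounded pointwise in $\xi$, which requires a separate study
near the resonant frequencies $4\pi t\xi\in\mathbb Z$, where the bounds become
logarithmic.

We avoid all three steps. The norm on $(k,k+1)$ of a function of
$L^2(\mathbb R)$ tends to zero, so it is enough to know $\widehat{T_x}$ modulo
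$L^2$. Now \eqref{frame} shows at once that $N_x\in H^{-1}$, and therefore
translations and the free Schr\"odinger group leave $N$ unchanged modulo $L^2$.
These are the only operations that act on $N$ when one takes the Fourier
transform of $u\overline N$. As a result,
\begin{equation}\label{formula}
\widehat{T_x}(t,\xi)=\tfrac12\,\hat u(t,\xi)\,\overline{N(t,-4\pi t\xi)}
+\tfrac12\,\overline{\hat u(t,-\xi)}\,N(t,4\pi t\xi)
\qquad\text{modulo }L^2(\mathbb R).
\end{equation}
From here we finish as in \cite{BV}, with Parseval's identity for the two
squares and one integration by parts for the cross term. The elementary
computation at $t=0$ is also the one of \cite{BV}.

\begin{remark}\label{remN}
The argument also gives the formula of \cite{BV} for the normal vector at
positive times:
\begin{equation}\label{consN}
\Xi(N(t)):=\lim_{k\to\infty}\int_k^{k+1}|\widehat{N_x}(t,\xi)|^2\,d\xi
=4\pi\sum_j|\alpha_j|^2 .
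\end{equation}
\end{remark}

\begin{remark}
The resonances do affect pointwise bounds: by \cite{BVgrowth}, they can make
$\sup_\xi|\widehat{T_x}(t,\xi)|$ unbounded as $t\to0$. They belong to the
remainder in \eqref{formula}, about which our proof gives no pointwise
information.
\end{remark}

Section \ref{sectframe} contains the two facts about the frame that we need,
and Theorem \ref{th} is proved in \S\ref{sectth}. In \S\ref{sectl2}, which is
not used for the theorem, we remove the assumption \eqref{sum}.

\section{Behavior of the orthonormal frame modulo $L^2$}\label{sectframe}
We fix $t>0$ and omit it from the notation. Constants may depend on $t$ and on
$\{A_j\}$, but not on $j$, $k$ or $\xi$. Recall that $H^{-1}$, the dual of
$H^1(\mathbb R)$, consists of the $g\in\mathcal S'$ whose Fourier transform is
a function with $(1+|\xi|)^{-1}\hat g\in L^2$.

Set $K_j(x)=t^{-1/2}e^{i(x-j)^2/4t}$, so that $u=\sum_jA_jK_j$. The operator
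$e^{it\Delta}$ has symbol $e^{-4\pi^2it\xi^2}$ and kernel
$K_0/\sqrt{4\pi i}$. From
$$\frac{(x-j)^2}{4t}+2\pi x\xi
=\frac{(x-j+4\pi t\xi)^2}{4t}+2\pi j\xi-4\pi^2t\xi^2$$
we get, for $f$ in the Schwartz class,
\begin{equation}\label{chirp}
\widehat{K_jf}(\xi)=\sqrt{4\pi i}\;e^{-4\pi^2it\xi^2}\,e^{2\pi ij\xi}\,
(e^{it\Delta}f)(j-4\pi t\xi).
\end{equation}
Both sides are continuous on $\mathcal S'$, so \eqref{chirp} holds for every
tempered distribution $f$. This is the factorization of the free group familiar
from scattering theory (see \cite{Do}), and the same square is completed in
\cite{BV}. Taking $f=1$ and summing in $j$ gives
\begin{equation}\label{uhat}
\hat u(\xi)=\sqrt{4\pi i}\;e^{-4\pi^2it\xi^2}P(\xi),\qquad
P(\xi):=\sum_jA_je^{2\pi ij\xi}.
\end{equation}
By \eqref{sum} the functions $u$, $P$ and $P'$ are bounded. By Parseval's
identity and \eqref{mass},
\begin{equation}\label{pars}
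\int_k^{k+1}|P(\xi)|^2\,d\xi=M\qquad\text{for all }k .
\end{equation}

\begin{lemma}\label{lemH}
The derivatives $T_x$ and $N_x$ belong to $H^{-1}$.
\end{lemma}

\begin{proof}
Since $\hat u$ is bounded, $u\in H^{-1}$. Let $f$ be $T$ or $\overline N$.
Since $u$ is bounded, \eqref{frame} shows that $f$ and $f_x$ are bounded. So
for every $\phi\in C_c^\infty(\mathbb R)$,
$$\Big|\int uf\phi\,dx\Big|\leq\|u\|_{H^{-1}}\|f\phi\|_{H^1}
\leq C\|\phi\|_{H^1}.$$
Thus $uT$ and $u\overline N$ are in $H^{-1}$, and we conclude by
\eqref{frame}.
\end{proof}

In particular $\widehat{T_x}$ and $\widehat{N_x}$ are locally square integrable
functions. A finer Sobolev regularity of $T_x$ is stated in
\cite[Theorem 1.2]{BLTV}, but we shall not need it. The next lemma adapts a
standard device for Schr\"odinger equations with data that do not vanish at
infinity, where one assumes $f_x\in L^2$; see \cite{Ge}, and also \cite{Ga}.

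\begin{lemma}\label{lemL2}
Let $f\in\mathcal S'$ with $f_x\in H^{-1}$. Then for all $s,y\in\mathbb R$,
$$\|(e^{is\Delta}f)(\cdot+y)-f\|_{L^2}\leq C(1+|s|+|y|)\,\|f_x\|_{H^{-1}},$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Since $\widehat{f_x}=-2\pi i\xi\hat f$, the Fourier transform of the difference
is $q\,\widehat{f_x}$, where $q$ is the smooth function
$$q(\xi)=\frac{e^{-4\pi^2is\xi^2-2\pi iy\xi}-1}{-2\pi i\xi}.$$
We have $|q(\xi)|\leq2\pi|s|+|y|$ for $|\xi|\leq1$, and
$|q(\xi)|\leq1/|\xi|$ for $|\xi|\geq1$. The bound follows from Plancherel's
theorem.
\end{proof}

\section{Proof of Theorem \ref{th}}\label{sectth}
\subsection{The energy of the tangent vector}\label{ssT}
Consider first $t=0$, and let $T_j$ be the direction of $\chi_0$ on $(j,j+1)$.
The angle between $-T_{j-1}$ and $T_j$ is $\theta_j$, so by \eqref{angle}
$$|T_j-T_{j-1}|^2=2+2\cos\theta_j=4(1-e^{-\pi|\alpha_j|^2}).$$
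Moreover $T_x(0)=\sum_j(T_j-T_{j-1})\delta_j$, whose Fourier transform is the
$1$-periodic function $\sum_j(T_j-T_{j-1})e^{2\pi ij\xi}$. Parseval's identity
gives \eqref{zero}. As $1-e^{-r}<r$ for $r>0$, the inequality \eqref{jump} will
follow from \eqref{cons}.

\medskip
We return to a fixed $t>0$ and prove \eqref{cons}.

\begin{lemma}\label{lemmain}
If $f$ is bounded and $f_x\in H^{-1}$, then
$$\widehat{uf}(\xi)-\hat u(\xi)\,f(-4\pi t\xi)\in L^2(\mathbb R).$$
\end{lemma}

\begin{proof}
The series defining $u$ and $P$ converge uniformly. Hence by \eqref{chirp} and
\eqref{uhat} the difference equals, in $\mathcal S'$,
$$\sqrt{4\pi i}\;e^{-4\pi^2it\xi^2}\sum_jA_je^{2\pi ij\xi}
\Big((e^{it\Delta}f)(j-4\pi t\xi)-f(-4\pi t\xi)\Big).$$
By Lemma \ref{lemL2} with $s=t$ and $y=j$, the $L^2$ norm of the $j$-th term is
at most $C(1+|j|)|A_j|\,\|f_x\|_{H^{-1}}$. This is summable by \eqref{sum}.
\end{proof}

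Lemma \ref{lemH} allows us to take $f=\overline N$. Since
$T_x=\Re(u\overline N)$, and since the Fourier transform of $\overline g$ is
$\overline{\hat g(-\xi)}$, we obtain \eqref{formula}. That is,
$\widehat{T_x}-G\in L^2(\mathbb R)$, where
$$G(\xi)=\tfrac12\,\hat u(\xi)\,\overline{N(-4\pi t\xi)}
+\tfrac12\,\overline{\hat u(-\xi)}\,N(4\pi t\xi).$$
We expand the square, using \eqref{uhat} and $|N|^2=2$:
$$|G(\xi)|^2=2\pi|P(\xi)|^2+2\pi|P(-\xi)|^2
+\Re\big(e^{-8\pi^2it\xi^2}b(\xi)\big).$$
Here
$$b(\xi)=2\pi i\,P(\xi)P(-\xi)\,\overline{N(4\pi t\xi)\cdot N(-4\pi t\xi)},$$
and the dot is the bilinear product of $\mathbb C^3$. The functions $b$ and
$b'$ are bounded, because $P$, $P'$, $N$ and $N_x$ are. Therefore, for
$k\geq1$,
\begin{equation}\label{cross}
\int_k^{k+1}e^{-8\pi^2it\xi^2}b(\xi)\,d\xi
=\frac{i}{16\pi^2t}\int_k^{k+1}\big(e^{-8\pi^2it\xi^2}\big)'\,
\frac{b(\xi)}\xi\,d\xi=O\Big(\frac1k\Big)
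\end{equation}
by an integration by parts. With \eqref{pars} this gives
$\|G\|_{L^2(k,k+1)}^2=4\pi M+O(1/k)$. Finally,
$\|\widehat{T_x}-G\|_{L^2(k,k+1)}\to0$ as $k\to\infty$, because
$\widehat{T_x}-G\in L^2(\mathbb R)$. By the triangle inequality
$\|\widehat{T_x}\|_{L^2(k,k+1)}\to\sqrt{4\pi M}$. This is \eqref{cons}, and
Theorem \ref{th} is proved. \qed

\subsection{The energy of the normal vector}\label{ssN}
Here there is no cross term. Lemma \ref{lemmain} with $f=T$ gives
$$\widehat{N_x}(\xi)+\hat u(\xi)\,T(-4\pi t\xi)\in L^2(\mathbb R),$$
and $|\hat u(\xi)\,T(-4\pi t\xi)|^2=4\pi|P(\xi)|^2$. So \eqref{consN} follows
from \eqref{pars}.

\section{An observation about square summable coefficients}\label{sectl2}
The value of the energy involves only the $l^2$ norm of the coefficients, and
$l^2$ is proposed in \cite{BV} as a natural class for the flow. We show that at
a fixed positive time no stronger condition is needed.

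\begin{proposition}\label{propl2}
Let $t>0$, $A=\{A_j\}\in l^2$ and $u=\sum_jA_jK_j$. If
$T,N\in H^1_{loc}(\mathbb R)$ satisfy \eqref{frame}, then
$$\Xi(T)=\Xi(N)=4\pi\sum_j|A_j|^2 .$$
\end{proposition}

\begin{proof}
Write $\|g\|_*=\sup_k\|g\|_{L^2(k,k+1)}$, and $u_B=\sum_jB_jK_j$ for
$B\in l^2$. Since $K_j=K_0\,e^{ij^2/4t}e^{-ijx/2t}$, Parseval's identity on
intervals of length $4\pi t$ gives $\|u_B\|_*\leq C\|B\|_{l^2}$. In particular,
for bounded $f$ the map $B\mapsto u_Bf$ is continuous from $l^2$ to
$\mathcal S'$.

We first check that Lemma \ref{lemH} still holds. Formula \eqref{uhat} persists
by continuity, so $\|\hat u\|_*<\infty$ and $u\in H^{-1}$. If $f$ is $T$ or
$\overline N$, then $\|f_x\|_*<\infty$ by \eqref{frame}, and the Sobolev
inequality on unit intervals gives
$\|f_x\phi\|_{L^2}\leq C\|f_x\|_*\|\phi\|_{H^1}$. Hence
$\|f\phi\|_{H^1}\leq C\|\phi\|_{H^1}$, and the proof of the lemma applies.

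Next we claim that for bounded $f$ with $f_x\in H^{-1}$,
\begin{equation}\label{unif}
\|\widehat{u_Bf}\|_*\leq C_f\|B\|_{l^2}\qquad\text{for all }B\in l^2 .
\end{equation}
By density and the continuity noted above, we may assume that $B$ has finite
support. The function $h(x)=\int_0^1f(x+y)\,dy$ is bounded, and by Lemma
\ref{lemL2} both
$$h_x=f(\cdot+1)-f\qquad\text{and}\qquad
g:=e^{it\Delta}f-h=(e^{it\Delta}f-f)-\int_0^1\big(f(\cdot+y)-f\big)\,dy$$
are in $L^2$. Fix $k$. As $\xi$ runs over $[k,k+1]$, the point $j-4\pi t\xi$
runs over an interval $I_j$ of length $4\pi t$, and
$$(e^{it\Delta}f)(j-4\pi t\xi)=h(j-4\pi tk)+r_j(\xi),\qquad
|r_j(\xi)|\leq|g(j-4\pi t\xi)|+\int_{I_j}|h_x|\,dx .$$
No point lies in more than $4\pi t+1$ of the intervals $I_j$, so
$$\sum_j\|r_j\|_{L^2(k,k+1)}^2\leq C\sum_j\int_{I_j}(|g|^2+|h_x|^2)\,dx
\leq C\big(\|g\|_{L^2}^2+\|h_x\|_{L^2}^2\big).$$
Insert this decomposition in \eqref{chirp}, multiply by $B_j$ and sum. We use
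Parseval's identity for the terms containing the constants $h(j-4\pi tk)$, and
the Cauchy--Schwarz inequality in $j$ for those containing $r_j$. This gives
$$\|\widehat{u_Bf}\|_{L^2(k,k+1)}
\leq C\big(\|h\|_{L^\infty}+\|g\|_{L^2}+\|h_x\|_{L^2}\big)\|B\|_{l^2},$$
which proves \eqref{unif}.

Now keep the frame fixed, and let $B$ be a finite truncation of $A$. The
computation of \S\ref{ssT} applies to $S_B:=\Re(u_B\overline N)$ in place of
$T_x$. Indeed, Lemma \ref{lemmain} assumes no relation between $u$ and $f$, and
\eqref{cross} only needs $\|b\|_{L^\infty}+\|b'\|_*<\infty$. Thus
$\|\widehat{S_B}\|_{L^2(k,k+1)}\to\sqrt{4\pi}\,\|B\|_{l^2}$. Since
$T_x-S_B=\Re(u_{A-B}\overline N)$, estimate \eqref{unif} yields
$$\limsup_{k\to\infty}\Big|\,\|\widehat{T_x}\|_{L^2(k,k+1)}
-\sqrt{4\pi}\,\|B\|_{l^2}\Big|\leq C\|A-B\|_{l^2},$$
with $C$ independent of $B$. Letting $B\to A$ gives the result for $T$. For $N$
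we argue in the same way, applying \S\ref{ssN} to $-u_BT$.
\end{proof}

Consequently $\Xi(T(t))$ is conserved along any solution of \eqref{BF} that
comes from a function of the form \eqref{ansatz} with finite and constant mass.
This includes the low regularity solutions of Banica, Luc\`a, Tzvetkov and Vega
\cite{BLTV}, whose coefficients lie in $l^{2,s}$ for some $s>0$.

\end{document}
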